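# Explicit subcodes of Reed–Solomon product codes with nearly optimal distance in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider subcodes of codimension $h$ in the product of two $[n,r]$ Reed–Solomon codes, and put $m=n-r$. Their largest possible minimum distance is $D(h)=m^2+m\lceil 2\sqrt{h+1}\rceil+h+1$. For every fixed $\varepsilon>0$ and all $n,r,h$, we construct explicit subcodes of distance at least $(1-\varepsilon)D(h)$ over fields of size polynomial in $n$. The codes of Berman, Shany and Tamo fall short of $D(h)$ by $\Omega(n^2)$ whenever $r/n$ and $h/r^2$ are fixed in $(0,1)$. Over their field, of size $n^2$, we obtain distance at least $D(h)-5h$, and at least $D(h)-h$ when $r\le n/2$. Over the same field and at any fixed rate, we attain $D(h)$ exactly for $\Theta(\sqrt n)$ new values of $h$.

## 1. Introduction

Fix integers $1\le r<n$ and put $m=n-r$. For a field $F$, let $\mathcal P_r(F)$ be the space of polynomials in $F[x,y]$ of degree less than $r$ in each variable. Let $A,B\subseteq F$ have size $n$. Evaluation on $A\times B$ identifies $\mathcal P_r(F)$ with the product of two $[n,r]$ Reed–Solomon (RS) codes. Rows are indexed by $A$ and columns by $B$. Every nonzero row or column of a codeword has weight at least $m+1$.

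A subcode *with $h$ heavy parities* is a linear subcode of dimension $k=r^2-h$, where $0\le h<r^2$. In constructions it is enough to bound the codimension by $h$, since passing to a subspace does not decrease the distance. Throughout,
$$
\sigma=\lceil 2\sqrt{h+1}\rceil,\qquad D(h)=m^2+m\sigma+h+1,\qquad \rho=\min\{r,\ \sigma+\lfloor h/m\rfloor\}.
$$
The definition of $\sigma$ gives
$$
2\le\sigma\le 2r,\qquad \lfloor(\sigma-1)^2/4\rfloor\le h<\lfloor\sigma^2/4\rfloor,\qquad (\sigma-2)^2\le 4h. \tag{1}
$$

### Previous results

Berman, Shany and Tamo [BST] studied such subcodes, motivated by data availability sampling. For prime powers $n$, they constructed subcodes $C_k$ over $\mathbb F_{n^2}$. Their main theorem states that
$$
d(C_k)\ge\min_{m<n_1,n_2\le n}\max\{n^2-\partial_k+(n-n_1)(n-n_2),\ (m+1)n_1,\ (m+1)n_2\}. \tag{2}
$$
Here $\partial_k$ is the $k$-th smallest element of
$$
\{tn+i:\ 0\le t\le 2r-2,\ 0\le i\le r-1-\lceil t/2\rceil\}.
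$$
They also proved the upper bound $d\le(m+a)(m+b)$ for all $a,b\le r$ with $ab>h$.

Their codes are optimal for $h\le2$ and for $k\le 2r-1$. When $r\le n/2$ and $n\ge32$, they proved that the codes reach 90% of the optimum at certain dimensions $k\le0.33r^2$. I know of no later improvement.

For $m=1$, Wang and Zhang [WZ] had found the exact optimum, using an extension field of degree $r^2$.

### Results

We first identify the optimum.

**Theorem 1.** A subcode with $h$ heavy parities of a product of two $[n,r]$ MDS codes has distance at most $D(h)$. For RS codes with $A,B\subseteq\mathbb F_q$, an explicit subcode over $\mathbb F_{q^e}$ attains $D(h)$ whenever $e\ge\max\{2,\rho^2\}$.

Theorem 1 settles the question in [BST] about the tightness of their upper bound, but its ingredients are standard. The number $D(h)$ is a generalized Hamming weight of the product code (see [WY, S]), and the construction follows [G, WZ]. It serves as the benchmark for the two main results.

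**Theorem 2 (all parameters, polynomial field size).** Let $0<\varepsilon\le1$, let $A,B\subseteq\mathbb F_Q$ be any sets of size $n$, where $Q>n^2$, and put
$$
e=\Big\lceil 300\,\varepsilon^{-3}\big(5+\min\{10/\varepsilon,\ r/m\}\big)^2\Big\rceil .
$$
Over $\mathbb F_{Q^e}$ there are explicit subcodes with the following parameters.

* (a) Distance at least $D(h)$ with $\lfloor(1+\varepsilon)h\rfloor$ heavy parities, whenever $\lfloor(1+\varepsilon)h\rfloor<r^2$.
* (b) Distance at least $(1-2\varepsilon)D(h)$ with $h$ heavy parities, for every $0\le h<r^2$.

We may choose $Q\le2n^2$. The field then has size $n^{O(\varepsilon^{-5})}$, or $n^{O(\varepsilon^{-3})}$ if $r/n$ is bounded away from 1. For fixed $\varepsilon$, the code is constructed in deterministic polynomial time.

**Theorem 3 (the field of [BST]).** Let $q\ge n$ be a prime power and $0\le h<r^2$. Over $\mathbb F_{q^2}$ there are explicit sets $A,B$ and an explicit subcode with $h$ heavy parities whose distance $d$ satisfies:

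* (a) $d\ge D(h)-5h$;
* (b) $d\ge D(h)-h$, if $m\ge q/2$;
* (c) $d=D(h)$, if $h\le m/17$ and $h+1=\lfloor\sigma^2/4\rfloor$.

The last equation means that $h\in\{0,1,3,5,8,11,15,19,\dots\}$.

Section 6 proves the following comparisons.

* The *true* distance of $C_k$ is at most $D(h)-\min\{\sqrt h,\ r-\sqrt h\}^2+O(r)$. For $r=0.9n$ and $h=r^2/4$, it is at most $(0.1+o(1))n^2$, while Theorem 2 approaches the optimum $0.3025n^2$.
* For $r=n/2$ and $\sigma\le r$, the bound (2) is at most $m^2+\frac23m\sigma+O(n+h)$. Over the same field, Theorem 3(b) gives $m^2+m\sigma+1$.

For the example $(n,r)=(128,64)$ over $\mathbb F_{2^{14}}$ considered in [BST], the values are as follows.

| $h$ | bound (2) | Theorem 3 | optimum $D(h)$ |
|---|---|---|---|
| 3 | 4355 | 4356 | 4356 |
| 64 | 4940 | 5185 | 5249 |
| 256 | 5785 | 6209 | 6465 |

### Methods

Theorem 2 counts roots of a folded Wronskian, together with their Galois conjugates, as in the subspace designs of Guruswami and Kopparty [GK]. Related uses appear in [FS, LMPS]. Applied directly, this count needs an extension whose degree grows with $n$. The new step is to multiply one hypothetical word of small weight by many monomials. This produces a large space of such words inside a slightly larger product code. The roots of the Wronskian then have such high multiplicity that constant extension degree suffices.

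Theorem 3 uses essentially the polynomial spaces of [BST], but evaluates them on different grids. On these grids we can control the irreducible curves that contain many grid points.

## 2. Words of small weight

The first lemma is an instance of the footprint bound [GH].

**Lemma 4.** Let $1\le r'\le n$ and $m'=n-r'$. Suppose that $U\subseteq\mathcal P_{r'}(F)$ has dimension $w\ge1$, and that all its elements vanish on $(A\times B)\setminus E$. Then
$$
|E|\ge m'^2+m'\lceil2\sqrt w\rceil+w .
$$

*Proof.* Fix a monomial order. Let $\Lambda\subseteq\{0,\dots,r'-1\}^2$ be the set of leading exponents of nonzero elements of $U$. Then $|\Lambda|=w$.

Suppose that $(i,j)\in\{0,\dots,n-1\}^2$ dominates an element of $\Lambda$ coordinatewise. Some monomial multiple of an element of $U$ has leading monomial $x^iy^j$. Reduce it modulo $\prod_{\xi\in A}(x-\xi)$ and $\prod_{\eta\in B}(y-\eta)$. This changes neither its leading monomial nor its values on the grid.

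The resulting elements of $\mathcal P_n(F)$ are linearly independent and are supported in $E$. Evaluation is injective on $\mathcal P_n(F)$, so $|E|$ is at least the number of such pairs $(i,j)$.

If the two projections of $\Lambda$ have sizes $a$ and $b$, that number is at least $w+m'a+m'b+m'^2$. Finally, $ab\ge w$ gives $a+b\ge\lceil2\sqrt w\rceil$. ∎

**Lemma 5.** Let $A,B\subseteq K$, where $K$ is a subfield of $F$. Let $0\ne s\in\mathcal P_r(F)$ have weight less than $D(h)$. Then $s=u_1(x)u_2(y)s'$, where all roots of $u_1,u_2$ lie in $K$ and the following holds.

For each integer $0\le v\le m$, there is a $K$-subspace $W\subseteq\mathcal P_{\rho+v}(K)$ with
$$
\dim_K W\le h+v\sigma+v^2
$$
whose $F$-span contains $x^iy^js'$ for all $0\le i,j\le v$.

*Proof.* Let $E$ be the support of $s$, and suppose that it meets $m+a$ rows and $m+b$ columns. Then $a,b\le r$. Also
$$
(m+a)(m+1)\le|E|\le m^2+m\sigma+h,
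$$
so $a\le\rho$. Likewise $b\le\rho$.

Let $u_1=\prod(x-\xi)$, the product over the zero rows, and let $u_2=\prod(y-\eta)$, the product over the zero columns. Since $r\le n$, these polynomials divide $s$. Their degrees are $r-a$ and $r-b$. Hence $s'=s/(u_1u_2)$ satisfies $\deg_xs'<a$ and $\deg_ys'<b$.

Let $W$ consist of all $f\in K[x,y]$ with $\deg_xf<a+v$ and $\deg_yf<b+v$ such that $u_1u_2f$ vanishes on the grid outside $E$. These are linear equations with coefficients in $K$. Their solution space over $F$ is therefore the $F$-span of $W$. It contains every $x^iy^js'$ with $i,j\le v$.

Suppose that $w=\dim W\ge h+1+v\sigma+v^2$. Then $w\ge(\sqrt{h+1}+v)^2$, so $\lceil2\sqrt w\rceil\ge\sigma+2v$. Applying Lemma 4 to $u_1u_2W\subseteq\mathcal P_{r+v}(K)$ gives
$$
|E|\ge(m-v)^2+(m-v)(\sigma+2v)+h+1+v\sigma+v^2=D(h),
$$
a contradiction. ∎

For $f\in\mathcal P_R(F)$, the polynomial $f(X,X^R)$ has degree less than $R^2$ and determines $f$. We use this substitution in the next two sections.

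## 3. Proof of Theorem 1

*Upper bound.* Put $a=\lfloor\sigma/2\rfloor$ and $b=\lceil\sigma/2\rceil$. By (1), $a,b\le r$ and $ab>h$. The product codewords supported on a fixed $(m+a)\times(m+b)$ subgrid form a space of dimension $ab$. The subcode meets this space in dimension at least $ab-h\ge1$. The Singleton bound for the intersection gives
$$
d\le(m+a)(m+b)-(ab-h)+1=D(h).
$$

*Construction.* Let $K=\mathbb F_q$ and $F=K(\theta)=\mathbb F_{q^e}$. Impose the checks
$$
s(\theta^{q^i},\theta^{\rho q^i})=0\qquad(0\le i<h).
$$
Suppose that a nonzero solution $s$ has weight less than $D(h)$, and apply Lemma 5 with $v=0$. Since $\rho<e$, neither $\theta$ nor $\theta^\rho$ lies in $K$. Thus $u_1u_2$ is nonzero at the check points, and $s'$ satisfies the checks.

Write $s'=\sum_{j=1}^wc_jf_j$, where $f_1,\dots,f_w$ is a basis of $W$ and $w\le h$. The elements $\mu_j=f_j(\theta,\theta^\rho)$ are linearly independent over $K$, because $e\ge\rho^2$. The first $w$ checks read $\sum_jc_j\mu_j^{q^i}=0$. The Moore matrix $(\mu_j^{q^i})$ of $K$-independent elements is invertible. Hence $s'=0$, a contradiction. ∎

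## 4. Proof of Theorem 2

Let $K=\mathbb F_Q\supseteq A\cup B$ with $Q>n^2$, and let $F=\mathbb F_{Q^e}$ with $e\ge2$. Let $\gamma$ generate $K^*$ and let $\theta$ generate $F^*$.

**Proposition 6.** Let $0\le v\le m$ be an integer, and put $w_0=h+v\sigma+v^2$ and $R=\rho+v$. Suppose that $w_0\le H<r^2$ and
$$
e\,(v+1)^2\,(H-w_0+1)\ge w_0R^2. \tag{3}
$$
Then the code
$$
\big\{s\in\mathcal P_r(F):\ s\big(\theta\gamma^i,(\theta\gamma^i)^R\big)=0\ \text{ for }0\le i<H\big\}
$$
has distance at least $D(h)$.

*Proof.* Note that $R\le n$. The order of $\theta$ in $F^*/K^*$ is $(Q^e-1)/(Q-1)>Q^{e-1}$. Hence $\theta,\theta^R\notin K$, and $\theta,\theta^Q,\dots,\theta^{Q^{e-1}}$ lie in distinct cosets of $K^*$.

Suppose that a nonzero codeword $s$ has weight less than $D(h)$. Take $s'$ and $W$ from Lemma 5, and put $w=\dim W$, so that $1\le w\le w_0$. Both coordinates of every check point lie outside $K$. Therefore $s'$ vanishes at all $H$ check points.

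Write $\hat f(X)=f(X,X^R)$. Choose a basis $f_1,\dots,f_w$ of $W$ such that the $\hat f_j$ are monic of distinct degrees $d_j<R^2$. Define
$$
M(X)=\big(\hat f_j(\gamma^iX)\big)_{0\le i<w,\ 1\le j\le w},\qquad \Delta(X)=\det M(X)\in K[X].
$$
The coefficient of $X^{d_1+\dots+d_w}$ in $\Delta$ is the Vandermonde determinant of the $\gamma^{d_j}$. These elements are distinct, because $d_j<n^2\le Q-1$. Thus
$$
\Delta\ne0,\qquad\deg\Delta<w_0R^2. \tag{4}
$$

Fix $0\le l\le H-w_0$. The rows of $M(\theta\gamma^l)$ evaluate the basis at the check points numbered $l,\dots,l+w-1$. The $(v+1)^2$ polynomials $x^iy^js'$ with $0\le i,j\le v$ are linearly independent, lie in the $F$-span of $W$, and vanish at these points. So the kernel of $M(\theta\gamma^l)$ has dimension at least $(v+1)^2$.

After a constant invertible change of columns over $F$, at least $(v+1)^2$ columns of $M(X)$ are therefore divisible by $X-\theta\gamma^l$. Hence $\theta\gamma^l$ is a root of $\Delta$ of multiplicity at least $(v+1)^2$.

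Since $\Delta\in K[X]$, each conjugate $\theta^{Q^i}\gamma^l$ is a root of the same multiplicity. For $0\le i<e$ and $0\le l\le H-w_0$, these roots are distinct. Thus
$$
\deg\Delta\ge e(v+1)^2(H-w_0+1),
$$
which contradicts (3) and (4). ∎

*Proof of Theorem 2(a).* For $h=0$, use the whole product code. Now let $h\ge1$. By (1), $\sigma\le4\sqrt h$. Put
$$
H=\lfloor(1+\varepsilon)h\rfloor,\qquad v=\lfloor\varepsilon\sqrt h/10\rfloor,\qquad w_0=h+v\sigma+v^2 .
$$
Then $w_0\le(1+\varepsilon/2)h$. Consequently
$$
w_0\le H,\qquad w_0\le\tfrac32h,\qquad H-w_0+1>\tfrac12\varepsilon h,\qquad (v+1)^2>\tfrac1{100}\varepsilon^2h .
$$

If $m\le v$, then $D(h)-1=h+m\sigma+m^2\le w_0\le H$. Intersect the product code with an RS code of length $n^2$ and distance $D(h)$. This imposes at most $H$ checks.

If $m>v$, then $m>\varepsilon\sqrt h/10$. Together with $\sqrt h<r$, this gives $\sqrt h/m\le\kappa$, where $\kappa=\min\{10/\varepsilon,\ r/m\}$. Hence
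$$
R\le\sigma+h/m+v\le(5+\kappa)\sqrt h .
$$
The choice of $e$ now gives
$$
e(v+1)^2(H-w_0+1)\ge\frac{e\,\varepsilon^3h^2}{200}\ge\tfrac32(5+\kappa)^2h^2\ge w_0R^2,
$$
so Proposition 6 applies. ∎

*Proof of Theorem 2(b).* We may assume $h\ge1$. If $h<\varepsilon^{-2}$, then
$$
\rho^2\le h\,(4+\sqrt h/m)^2\le\varepsilon^{-2}(4+\kappa)^2\le e,
$$
and Theorem 1 gives distance exactly $D(h)$.

Otherwise $D(h)\ge2m\sqrt h\ge2m/\varepsilon$. Let $h'$ be the largest integer with $\lfloor(1+\varepsilon)h'\rfloor\le h$. Then $(1+\varepsilon)(h'+1)\ge h+1$. Part (a) gives a subcode of codimension at most $h$ and distance at least
$$
D(h')\ge(m+\sqrt{h'+1})^2\ge\frac{(m+\sqrt{h+1})^2}{1+\varepsilon}\ge\frac{D(h)-m}{1+\varepsilon}\ge(1-2\varepsilon)D(h).\qquad∎
$$

For fixed $\varepsilon$ and $Q\le 2n^2$, the field and the elements $\gamma,\theta$ can be found by exhaustive search in time polynomial in $n$. A generator matrix then follows by linear algebra.

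## 5. Proof of Theorem 3

Let $F=\mathbb F_{q^2}$, let $\Omega$ be its algebraic closure, and let $\omega$ generate $F^*$. The *bidegree* of a polynomial in two variables is the pair of its individual degrees. We use two standard facts.

* **Bézout's theorem on $\mathbb P^1\times\mathbb P^1$.** Coprime polynomials of bidegrees $(a,b)$ and $(a',b')$ have at most $ab'+a'b$ common zeros.
* **Counting poles.** A nonconstant element $f$ of a function field $L/\Omega$ in one variable has exactly $[L:\Omega(f)]$ poles, counted with multiplicity.

### 5.1 The codes

For $s\in\Omega[x,y]$, put $\tilde s(z,y)=s(z-y,y)$, so that $z=x+y$. Let $\tau(s)=\deg_y\tilde s$. The function $\tau$ is additive on products. It equals the ordinary degree on polynomials in $x$ alone or in $y$ alone. Put
$$
T=2r-\sigma,\qquad V=\{s\in\mathcal P_r(F):\ \tau(s)\le T\}.
$$

The condition $\tau(s)\le T$ applies separately to each homogeneous component of $s$. In degree $T+i$ with $i\ge1$, it imposes $i$ linear equations on a space of dimension at most $\sigma-1-i$. Therefore
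$$
\operatorname{codim}V\le\sum_{i=1}^{\sigma-2}\min\{i,\sigma-1-i\}=\lfloor(\sigma-1)^2/4\rfloor\le h. \tag{5}
$$

We use two grids, indexed by $\nu\in\{1,2\}$. Define
$$
\pi_1(\lambda)=\frac1{\lambda-\omega},\qquad \pi_2(\lambda)=\frac{(1-\omega)\lambda}{\lambda^2-\omega}.
$$
The function $\pi_\nu$ has degree $\nu$, and its poles are the solutions of $\lambda^\nu=\omega$. Both functions are injective on $\mathbb F_q$. For $\pi_2$, this holds because $\pi_2(\lambda)=\pi_2(\lambda')$ implies $(\lambda-\lambda')(\lambda\lambda'+\omega)=0$, and $\omega\notin\mathbb F_q$.

Choose any sets of size $n$ with
$$
A\subseteq\mathbb F_q,\qquad B\subseteq\pi_\nu(\mathbb F_q).
$$

For (a) and (b), the code is $V$, with $\nu=1$.

For (c), take $\nu=2$. Since $\pi_2(0)=0$ and $\pi_2(1)=1$, the set $A+B$ meets at most $q-1$ additive cosets of $\mathbb F_q$. Choose $\zeta\in F\setminus(A+B)$, and put $\ell=\lfloor\sigma/2\rfloor-1$. The code is
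$$
V'=\{s\in V:\ (z-\zeta)^\ell\text{ divides the coefficient of }y^T\text{ in }\tilde s\}.
$$
By (5) and the hypothesis of (c), its codimension is at most
$$
\lfloor(\sigma-1)^2/4\rfloor+\ell=\lfloor\sigma^2/4\rfloor-1=h.
$$

### 5.2 Irreducible curves on the grid

**Lemma 7.** Let $p\in\Omega[x,y]$ be irreducible of bidegree $(a,b)$, where $1\le a,b<q$. At least one of the following holds.

* (i) The polynomial $p$ has at most $2\nu ab$ zeros on $A\times B$.
* (ii) We have $\tau(p)\ge a$ and $\nu\mid a$. After discarding a set of exceptional zeros, each column contains at most $a/\nu$ zeros of $p$. The exceptional set is empty if $\nu=1$, and has size at most $4ab$ if $\nu=2$.

*Proof.* Define
$$
P(x,\lambda)=(\lambda^\nu-\omega)^b\,p(x,\pi_\nu(\lambda)).
$$
This polynomial has $x$-degree $a$ and $\lambda$-degree at most $\nu b$. Distinct grid zeros of $p$ give distinct zeros of $P$ in $\mathbb F_q^2$.

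The polynomial $P(x,\lambda_0)$ is nonzero for every $\lambda_0\in\Omega$. If $\lambda_0^\nu\ne\omega$, this holds because $y-\pi_\nu(\lambda_0)$ does not divide $p$. If $\lambda_0^\nu=\omega$, then $P(x,\lambda_0)$ is a nonzero multiple of the coefficient of $y^b$ in $p$. In particular, every irreducible factor of $P$ involves $x$.

Call a polynomial *rational* if it is a scalar multiple of a polynomial over $\mathbb F_q$. A nonrational irreducible factor $G$ of $P$ is coprime to the polynomial obtained by raising its coefficients to the $q$-th power. The two have the same zeros in $\mathbb F_q^2$. By Bézout's theorem, there are at most $2\deg_xG\deg_\lambda G$ such zeros.

The nonrational factors of $P$ therefore account for at most $2\nu ab$ zeros in total. If all factors are nonrational, (i) holds.

Now suppose that $P$ has a rational irreducible factor $G$. Let $L=\Omega(x,\lambda)$ be the function field of $G=0$, and put $y=\pi_\nu(\lambda)\in L$. Then $p(x,y)=0$. With $\mu=[L:\Omega(x,y)]$, we have
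$$
\mu a=[L:\Omega(y)]=\nu\deg_xG. \tag{6}
$$

*Step 1: $\tau(p)\ge a$.* Since $G$ is rational, the $q$-th power map on $\Omega$ extends to an automorphism $\varphi$ of $L$ that fixes $x$ and $\lambda$. It permutes the places of $L$.

Let $\mathfrak p$ be a pole of $y$, of order $t$. The function $\lambda^\nu$ has value $\omega$ at $\mathfrak p$, so it has value $\omega^q\ne\omega$ at $\varphi\mathfrak p$. Thus $y$ is regular at $\varphi\mathfrak p$. On the other hand, $x$ has the same pole order $t'\ge0$ at $\mathfrak p$ and at $\varphi\mathfrak p$.

* If $t'<t$, then $x+y$ has a pole of order $t$ at $\mathfrak p$.
* If $t'\ge t$, then $x+y$ has a pole of order $t'\ge t$ at $\varphi\mathfrak p$.

As $\mathfrak p$ ranges over the poles of $y$, the pairs $\{\mathfrak p,\varphi\mathfrak p\}$ are disjoint. So $x+y$ has at least as many poles as $y$, counted with multiplicity. In particular it is nonconstant, and
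$$
\mu\,\tau(p)=[L:\Omega(x+y)]\ge[L:\Omega(y)]=\mu a .
$$
For $\nu=1$ this proves (ii), since every column contains at most $a$ zeros of $p$.

*Step 2: if $\nu=2$, then $P$ is not rational.* Write $p=\sum_ip_i(y)x^i$. Since $p$ is irreducible and involves both variables, some ratio $\psi=p_i/p_a$ is nonconstant. Its degree is at most $b$.

If $P$ were rational, then $\psi(\pi_2(\lambda))$ would lie in $\mathbb F_q(\lambda)$. This function is invariant under $\lambda\mapsto-\omega/\lambda$, because $\pi_2$ is. By conjugation, it would also be invariant under $\lambda\mapsto-\omega^q/\lambda$.

Since $\omega^{q-1}$ has order $q+1$, these two involutions generate a group of order $2(q+1)$. A nonconstant invariant of this group has degree at least $2(q+1)$. But $\psi\circ\pi_2$ has degree at most $2b<2q$, a contradiction.

*Step 3: conclusion for $\nu=2$.* Equation (6) holds for every irreducible factor of $P$, rational or not. So each factor has $x$-degree $a$ or $a/2$. By Step 2, $P=GG'$, where both factors have $x$-degree $a/2$ and $G'$ is irreducible and nonrational.

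The factor $G$ contributes at most $a/2$ zeros to each column. The factor $G'$ contributes at most $4ab$ zeros in total, and we declare these exceptional. ∎

**Lemma 8.** Let $\nu=1$. A nonzero $f\in\Omega[x,y]$ with $\deg_xf<q$ has at most $q\,\tau(f)+2\deg_xf$ zeros on $A\times B$.

*Proof.* Put $c=\omega-\omega^q\ne0$. On the grid we have $x^q=x$ and $y^q=y/(1+cy)$. Hence, in the coordinates $(z,y)$, the grid lies on the curve
$$
\Gamma(z,y)=cy^2+c(z^q-z)y+(z^q-z)=0 .
$$
The polynomial $\Gamma$ is irreducible, by Eisenstein's criterion at $z$. It does not divide $\tilde f$, whose $z$-degree is $\deg_xf<q$. Bézout's theorem gives the bound. ∎

### 5.3 The distance

Let $0\ne s\in V$. Factor it over $\Omega$ as
$$
s=u_1(x)\,u_2(y)\,s_0\,s_1,
$$
where every irreducible factor of $s_0s_1$ involves both variables. Put the factors satisfying Lemma 7(ii) into $s_0$, and the others into $s_1$. Let $(a_i,b_i)$ be the bidegree of $s_i$. Then $\tau(s_0)\ge a_0$.

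Suppose first that $a_0+a_1\ge\sigma-1$. Then $\deg u_1\le r-\sigma$, so $s$ has at least $m+\sigma$ nonzero rows. Its weight is at least
$$
(m+1)(m+\sigma)\ge D(h)-h+m,
$$
which suffices for all three assertions. The same argument applies to columns. By (1), we may therefore assume that
$$
(a_0+a_1)(b_0+b_1)\le(\sigma-2)^2\le4h. \tag{7}
$$

Define the integers
$$
\alpha=r-1-\deg u_1-a_0/\nu,\qquad\beta=r-1-\deg u_2,\qquad j=\alpha+\beta-(\sigma-2).
$$
Since $s\in\mathcal P_r(F)$, we have $\alpha\ge a_1$ and $\beta\ge b_1$. Additivity of $\tau$ gives
$$
j=\big(T-\tau(s)\big)+\big(\tau(s_0)-a_0/\nu\big)+\tau(s_1), \tag{8}
$$
and each of the three terms is nonnegative.

Let $Z$ be the number of grid points that are zeros of $s_1$ or exceptional zeros of a factor of $s_0$. The polynomial $u_2$ is nonzero on at least $m+1+\beta$ columns. Apart from the $Z$ points just described, each such column contains at most $\deg u_1+a_0/\nu$ zeros of $s$. Therefore
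$$
\begin{aligned}
\operatorname{wt}(s)&\ge(m+1+\alpha)(m+1+\beta)-Z\\
&=D(h)-h+mj+\alpha+\beta+\alpha\beta-Z.
\end{aligned}\tag{9}
$$

**Part (a).** Here $\nu=1$, so Lemma 7 gives $Z\le2a_1b_1$. By (7),
$$
Z-\alpha\beta\le a_1b_1\le4h.
$$
Now (9) gives $\operatorname{wt}(s)\ge D(h)-5h$.

**Part (b).** Again $Z\le 2a_1b_1$. Lemma 8 and (8) also give $Z\le qj+2a_1$. Averaging these two bounds and using $q/2\le m$, we obtain
$$
Z\le a_1b_1+mj+a_1\le\alpha\beta+mj+\alpha .
$$
Now (9) gives $\operatorname{wt}(s)\ge D(h)-h$.

**Part (c).** Here $\nu=2$ and $s\in V'$. Lemma 7 and (7) give $Z\le16h$. If $j\ge1$, then (9) gives
$$
\operatorname{wt}(s)\ge D(h)+m-17h\ge D(h).
$$

Suppose that $j=0$, so that all three terms of (8) vanish. Since $\tau(s_0)\ge a_0$, the second term forces $a_0=0$, and $s_0$ is constant. The third term gives $s_1=\phi(x+y)$ for a univariate polynomial $\phi$. The first gives $\tau(s)=T$.

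The coefficient of $y^T$ in $\tilde s$ is therefore a nonzero scalar multiple of $\phi(z)$. Hence $(z-\zeta)^\ell$ divides $\phi$, and
$$
\ell\le\deg\phi=a_1=b_1\le\min\{\alpha,\beta\}\le\lfloor(\sigma-2)/2\rfloor=\ell .
$$
So $\phi$ is a scalar multiple of $(z-\zeta)^\ell$, and $\min\{\alpha,\beta\}=\ell$. Since $\zeta\notin A+B$, we have $Z=0$. The first line of (9) becomes
$$
\operatorname{wt}(s)\ge(m+\lfloor\sigma/2\rfloor)(m+\lceil\sigma/2\rceil)=D(h).
$$
Theorem 1 gives the matching upper bound. ∎

## 6. Comparison with the codes of [BST]

The code $C_k$ consists of the $s\in\mathcal P_r$ with $\deg s(g(X),f(X))\le\partial_k$, for two fixed polynomials $f,g$ of degree $n$. Exactly $\lfloor\sigma^2/4\rfloor$ of the numbers $\partial_1,\dots,\partial_{r^2}$ are at least $(2r-\sigma)n$. Since $\partial_k$ is the $(h+1)$-st largest, (1) gives
$$
\partial_k\ge(2r-\sigma)n. \tag{10}
$$

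**The true distance.** Put $a=\max\{1,\sigma-r\}$ and $b=\sigma-a$, so that $1\le a,b\le r$. Take a product of $r-a$ distinct factors $x-\xi$ with $\xi\in A$ and $r-b$ distinct factors $y-\eta$ with $\eta\in B$. By (10), it belongs to $C_k$. Its weight is $(m+a)(m+b)$. Since $\sigma=2\sqrt h+O(1)$,
$$
D(h)-d(C_k)\ge h+1-ab\ge\min\{\sqrt h,\ r-\sqrt h\}^2-O(r).
$$
So no sharper analysis of $C_k$ could give Theorem 2. When $\sigma\le r+1$, the gap is at least $h+2-\sigma$. This is positive for every $h\ge3$, so $C_k$ also fails to attain the distances in Theorem 3(c) in this range.

**The bound (2).** Let $r=m=n/2$ and $\sigma\le r$. Take $n_1=n_2=m+i$ with $i=\lceil2\sigma/3\rceil$. By (10), the right side of (2) is at most
$$
\max\{m^2+2m(\sigma-i)+i^2,\ (m+1)(m+i)\}=m^2+\tfrac23m\sigma+O(n+h).
$$

**What remains open.** The exponent of the field size in Theorem 2 is large and depends on $\varepsilon$. Theorem 3 keeps the field size $n^2$, but does not improve on [BST] at low dimensions. I do not know an explicit construction with distance $(1-o(1))D(h)$ for all $h$ over fields of size $n^C$, where $C$ is an absolute constant.
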